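\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{A Short Convergence Proof for a Randomized Approach\\ to the Capacity of Finite-State Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han proposed a stochastic gradient algorithm for the capacity of a finite-state channel with Markov input, and derived its almost sure convergence and convergence rates, with and without concavity. We give one short proof of all these results. Subtracting a running average of the simulation errors from the iterates leaves a gradient ascent with small errors. Convergence and every rate can then be read off a single monotone sequence. The algorithm and the range of its parameters are unchanged. Without concavity, we also improve the exponents and correct one that was misprinted.
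\end{abstract}

\section{Introduction}

The mutual information rate of a finite-state channel with Markov input involves the entropy rates of hidden Markov processes. These have no closed form in general, so the capacity has to be approached numerically. Han~\cite{han} proposed gradient ascent on the input parameters, with the gradient estimated by simulating the channel. His main result is that, when the mutual information rate is strongly concave, the algorithm converges to the capacity almost surely and at an explicit polynomial rate \cite[Theorems 5.2 and 7.2]{han}. He also gave rates without concavity \cite[Theorems 8.5, 8.6, 8.8 and 8.9]{han}. A proof of these theorems has to answer two questions:
\begin{itemize}
\item[(I)] How accurate is the simulated gradient?
\item[(II)] How do the simulation errors affect the path of the algorithm?
\end{itemize}

\textbf{Related work on (I).} The analysis in~\cite{han} starts from exponential forgetting and from analyticity of the entropy rate, quoted from~\cite{han11} and~\cite{hm}. It then uses Bernstein blocks to obtain a variance bound and a large deviation bound. We need only the bias and the variance, and both follow from an elementary bound on the score function. So that nothing is hidden in the two quoted properties, we prove them in the appendix.

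\textbf{Related work on (II).} Following Tadi\'c~\cite{tadic}, the proof in~\cite{han} cuts time into windows, derives seven estimates for a window, and runs a series of level-crossing arguments, separately for the concave and the general case. Qiu, Ma and Milzarek~\cite{qmm} improved Tadi\'c's rates for unbiased noise, again with windows. Dereich and Kassing~\cite{dk} proved convergence of the iterates by moment estimates, which have to control undershoots of a critical level. Short supermartingale proofs are known under strong concavity or global gradient domination~\cite{ly,kv,weg}. They use the gap to the optimal value, so they do not cover paths that approach other critical points.

Our proof starts from a change of variables that Bravo and Cominetti \cite[Section 2.1]{bc} used for nonexpansive fixed-point iterations: subtract from the iterates a running average of the errors. (The average itself is classical; see Ljung~\cite{ljung}.) We apply the weighted supermartingale argument of~\cite{rs,ly} to this average, rather than to the objective. The shifted iterates then increase the objective at \emph{every} step, up to a summable error, and the rest is calculus on a fixed path. No windows, crossing arguments or large deviation bounds are needed. All rates come from one induction, in which strong concavity is the special case $\mu=2$.

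Sections~\ref{s:model} and~\ref{s:alg} recall the channel and the algorithm, and Section~\ref{s:sim} answers (I). Section~\ref{s:conv} proves convergence and Section~\ref{s:est} contains the induction. Sections~\ref{s:concave} and~\ref{s:general} deduce the rates with and without concavity. We do not revisit the separate study of special channels in \cite[Section 9]{han}.

\section{Channel Model}\label{s:model}

The input $X$, the state $S$ and the output $Y$ are jointly stationary and take values in finite alphabets $\mathcal X,\mathcal S,\mathcal Y$. Fix $\epsilon>0$ and a set $F\subset\mathcal X^2$ of forbidden transitions. Write $\Pi_{F,\epsilon}$ for the set of stochastic matrices whose entries vanish on $F$ and are at least $\epsilon$ elsewhere. The model of~\cite{han} is as follows.
\begin{enumerate}
\item[(2.a)] The matrices in $\Pi_{F,\epsilon}$ are primitive, and $X$ is a Markov chain with one of them as its transition matrix.
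\item[(2.b)] $(X,S)$ is a Markov chain with transition probabilities $p(x_n|x_{n-1})\,p(s_n|x_n,s_{n-1})$, the second factor being always positive.
\item[(2.c)] Given $(X,S)$, the outputs are independent, with laws $p(y_n|x_n,s_n)$.
\end{enumerate}

The set $\Pi_{F,\epsilon}$ is parameterized by $\theta\in\Theta\subset\mathbb R^d$, where $\Theta$ is convex or compact. (The proofs in~\cite{han} are written for $\Theta=\mathbb R$.) The parameterization is analytic, with bounded first and second derivatives, on an open set $\Omega\supset\Theta$. After shrinking $\Omega$, it takes values in $\Pi_{F,\epsilon/2}$. A prime denotes the gradient in $\theta$. The mutual information rate and the capacity are
$$
f(\theta)=I(X;Y)=H(X_2|X_1)+H(Y)-H(X,Y),\qquad C_F=\sup_{\theta\in\Theta}f(\theta).
$$

Let $Z$ stand for either $Y$ or $(X,Y)$. We consider only words of positive probability; the set of such words does not depend on $\theta$. Put $h_m(z_{-m}^0)=\log p(z_0|z_{-m}^{-1})$. As in~\cite{han}, we work with the following two properties.
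\begin{enumerate}
\item[(2.d)] There are $C>0$ and $0<\rho<1$ such that $|h_{m+1}(z_{-m-1}^0)-h_m(z_{-m}^0)|\le C\rho^m$ for all $m\ge0$, all words and all $\theta\in\Omega$.
\item[(2.e)] $f$ is analytic on $\Omega$, and its first two derivatives are bounded on $\Theta$.
\end{enumerate}
The first follows from Conditions (4.a) and (4.c) of~\cite{han}, and the second is quoted in Section~5 there.

\begin{prop}\label{p:reg}
Properties \textup{(2.d)} and \textup{(2.e)} hold whenever all $p(y|x,s)$ are positive. They also hold for memoryless erasure channels, including the noiseless channel.
\end{prop}

The proof is in Appendix~\ref{s:app}.

\begin{rem}
Some nondegeneracy of this kind is tacit in~\cite{han}, whose reference~\cite{han11} assumes a positive channel matrix. Conditions (2.a)--(2.c) alone do not give forgetting. In Furstenberg's well-known example, $X_n=(U_{n-1},U_n)$ and $Y_n=U_{n-1}+U_n \bmod 2$ with $U_n$ i.i.d.\ Bernoulli$(1/3)$, and $p(1|1^m)$ alternates between $4/9$ and $1/2$. The results below hold for every channel satisfying (2.a)--(2.e).
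\end{rem}

It is convenient to have $f$ defined everywhere. Whitney's theorem \cite[Chapter VI, Theorem 4]{stein} says the following. Suppose that on some subset of $\mathbb R^d$ the functions $f,f'$ are bounded and satisfy
\begin{equation}\label{e:taylor}
|f'(\vartheta)-f'(\theta)|\le C|\vartheta-\theta|,\qquad
|f(\vartheta)-f(\theta)-f'(\theta)\cdot(\vartheta-\theta)|\le C|\vartheta-\theta|^2 .
\end{equation}
Then they extend to $\mathbb R^d$ with the same properties, for a larger $C$. By (2.e) this applies to $\Theta$, and from Section~\ref{s:conv} on we use such an extension at points outside $\Theta$. (For $\Theta=\mathbb R^d$ there is nothing to extend, and for compact $\Theta$ a smooth cutoff is enough.)

\section{The Algorithm}\label{s:alg}

As in~\cite{han}, fix parameters with
$$
1/2<a<1,\qquad b>0,\qquad 0<\beta<\alpha<1/3,\qquad 2a+b-3b\beta>1,
$$
and let $\tau$ be any number such that
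\begin{equation}\label{e:tau}
0<2\tau<2a+b-3b\beta-1 .
\end{equation}
Put $a_n=n^{-a}$. From a possibly random $\theta_1\in\Theta$, the algorithm computes
$$
\theta_{n+1}=\begin{cases}
\theta_n+a_n\,g_{n^b}(\theta_n)&\text{if this point lies in }\Theta,\\
\theta_n&\text{otherwise.}
\end{cases}
$$
In the second case we say that step $n$ is \emph{rejected}. The estimate $g_{n^b}(\theta_n)$, defined next, is computed from a fresh stationary run of the channel with parameter $\theta_n$. We write $\mathcal F_n$ for the $\sigma$-field generated by $\theta_1$ and the first $n-1$ runs.

\section{The Simulator of $I'(X;Y)$}\label{s:sim}

For $N\ge1$, let $q=\lceil N^\beta\rceil$, $L=\lceil N^\alpha\rceil$ and $m=\lfloor q/2\rfloor$. Let $\mathcal J$ consist of $\lceil N/(L+q)\rceil$ blocks of $L$ consecutive integers, separated by gaps of length $q$. All we use about $\mathcal J$ is that $|\mathcal J|\ge N/2$, so the rounding is immaterial.

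\begin{de}[\cite{han}]
The simulator is
$$
g_N(\theta)=H'(X_2|X_1)+\frac1{|\mathcal J|}\sum_{j\in\mathcal J}\bigl(W_j(Y)-W_j(X,Y)\bigr),
\quad\text{where}\quad
W_j(Z)=-\frac{p'(Z_{j-m}^j)}{p(Z_{j-m}^j)}\,h_m(Z_{j-m}^j).
$$
\end{de}

\begin{lem}\label{l:sim}
Uniformly in $\theta\in\Theta$,
$$
|E[g_N]-f'|=O(q\rho^{q/2}),\qquad E\bigl[|g_N-E[g_N]|^2\bigr]=O(N^{3\beta-1}).
$$
In particular, the bias decays faster than any power of $N$.
\end{lem}

\begin{proof}
The probability $p(z_{-m}^0)$ is a sum over paths of $(X,S)$. Each term is a nonnegative constant times one stationary probability of $(X,S)$ and $m$ transition probabilities of $X$. These $m+1$ factors have bounded logarithmic derivatives, so
\begin{equation}\label{e:score}
|p'(z_{-m}^0)|\le C(m+1)\,p(z_{-m}^0).
\end{equation}
Since $h_0$ is bounded, (2.d) bounds all the $h_m$ uniformly. Hence $W_j=O(q)$.

\emph{Bias.} The conditional entropies $H_m=-\sum p(z_{-m}^0)h_m(z_{-m}^0)$ converge to $H(Z)$. Differentiating $\sum_{z_0}p(z_0|z_{-m}^{-1})=1$ gives $\sum p(z_{-m}^0)h_m'(z_{-m}^0)=0$. Therefore
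$$
H_m'=-\sum p'(z_{-m}^0)\,h_m(z_{-m}^0)=E[W_j].
$$
By stationarity, \eqref{e:score} and (2.d),
$$
H_{m+1}'-H_m'=-\sum p'(z_{-m-1}^0)\bigl(h_{m+1}(z_{-m-1}^0)-h_m(z_{-m}^0)\bigr)=O((m+1)\rho^m).
$$
So $H_m'$ converges uniformly on $\Omega$, necessarily to $H'(Z)$, and $E[W_j]-H'(Z)=O(q\rho^{q/2})$.

\emph{Variance.} By (2.a) and (2.b), some fixed power of the transition matrix of $(X,S)$ has all its entries bounded away from $0$, uniformly in $\theta$. The chain therefore approaches equilibrium at a uniform geometric rate $\lambda<1$. For $j-m>i$, conditioning on everything up to time $i$ thus changes the mean of $W_j$ by $O(q\lambda^{j-m-i})$. Hence, in each coordinate and for all $i,j$,
$$
\operatorname{Cov}(W_i,W_j)=O\bigl(q^2\lambda^{\max(|i-j|-m,\,0)}\bigr).
$$
For fixed $i$, the sum of these bounds over $j$ is $O(q^3)$. The average of $W_j$ over $\mathcal J$ therefore has variance $O(q^3/|\mathcal J|)=O(N^{3\beta-1})$.
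\end{proof}

\section{Convergence}\label{s:conv}

Define the simulation error and its running average by
$$
R_n=g_{n^b}(\theta_n)-f'(\theta_n),\qquad r_1=0,\qquad r_{n+1}=(1-a_n)r_n+a_nR_n .
$$
The next lemma is the last probabilistic step of the proof.

\begin{lem}\label{l:noise}
Almost surely, with a constant that depends on the path,
$$
|r_n|^2+\sum_{i\ge n}a_i|r_i|^2=O(n^{-2\tau}).
$$
\end{lem}

\begin{proof}
Let $\bar R_n=E[R_n|\mathcal F_n]$. Convexity of $|\cdot|^2$ and Lemma~\ref{l:sim} give
\begin{align*}
E\bigl[|r_{n+1}|^2\,\big|\,\mathcal F_n\bigr]
&=|(1-a_n)r_n+a_n\bar R_n|^2+a_n^2E\bigl[|R_n-\bar R_n|^2\,\big|\,\mathcal F_n\bigr]\\
&\le(1-a_n)|r_n|^2+Cn^{-(2a+b-3b\beta)} .
\end{align*}
Put $V_n=n^{2\tau}|r_n|^2$. Since $a<1$, there is an $n_0$ such that $(1+1/n)^{2\tau}(1-a_n)\le1-a_n/2$ for $n\ge n_0$. For such $n$,
$$
E[V_{n+1}|\mathcal F_n]\le V_n-\tfrac12a_nV_n+\gamma_n,
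$$
where $\gamma_n\ge0$ is deterministic and, by \eqref{e:tau}, summable. Thus
$$
V_n+\tfrac12\sum_{i<n}a_iV_i+\sum_{i\ge n}\gamma_i\qquad(n\ge n_0)
$$
is a nonnegative supermartingale, and it converges almost surely. So $\sup_nV_n$ and $\sum_ia_iV_i$ are finite almost surely, which gives the claim.
\end{proof}

The convergence analysis in~\cite{han} has the following standing assumption, which we also make from now on.
\begin{enumerate}
\item[(5.a)] Almost surely, only finitely many steps are rejected.
\end{enumerate}
Fix a path that has finitely many rejections and satisfies Lemma~\ref{l:noise}. In the rest of the analysis $n$ is large, and constants may depend on the path; our $O$ is then the $\tilde O$ of~\cite{han}. Set
$$
\xi_n=\theta_n-r_n,\qquad D_n=|f'(\theta_n)|^2+|r_n|^2,\qquad u_n=\sum_{i\ge n}a_iD_i .
$$
The error $R_n$ cancels from the recursion for $\xi_n$:
\begin{equation}\label{e:step}
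\xi_{n+1}-\xi_n=a_n\bigl(f'(\theta_n)+r_n\bigr),\qquad\text{so}\qquad|\xi_{n+1}-\xi_n|\le a_n\sqrt{2D_n}.
\end{equation}
We now show that the nonincreasing sequence $u_n$ measures the error of the algorithm.

\begin{lem}\label{l:main}
The series $\sum a_nD_n$ converges. Moreover, there is a number $\hat f$ such that $\Delta_n=|\hat f-f(\theta_n)|+D_n$ satisfies
\begin{equation}\label{e:equiv}
\Delta_n=O(u_n+n^{-2\tau}),\qquad u_n=O(\Delta_n+n^{-2\tau}).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:taylor},
\begin{equation}\label{e:close}
f'(\xi_n)=f'(\theta_n)+O(|r_n|),\qquad f(\xi_n)=f(\theta_n)+O(D_n).
\end{equation}
Combining \eqref{e:taylor}, \eqref{e:step} and \eqref{e:close}, we get
\begin{align}
f(\xi_{n+1})-f(\xi_n)&=a_nD_n+O\bigl(a_n|r_n|\sqrt{D_n}+a_n^2D_n\bigr)\label{e:incr}\\
&\ge\tfrac12a_nD_n-Ca_n|r_n|^2,\nonumber
\end{align}
where the last step uses Young's inequality and $a_n\to0$. Hence the bounded sequence $f(\xi_n)+C\sum_{i<n}a_i|r_i|^2$ is eventually nondecreasing, and $\hat f=\lim f(\xi_n)$ exists. Summing the inequality from $n$ to $\infty$ gives
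$$
u_n\le2\bigl(\hat f-f(\xi_n)\bigr)+O(n^{-2\tau})<\infty .
$$
With \eqref{e:close}, this proves the second bound in \eqref{e:equiv}.

By \eqref{e:incr}, the increments of $f(\xi_n)$ are $O(a_nD_n)$. So are those of $|f'(\xi_n)|^2$, because $f'(\xi_n)$ has size $O(\sqrt{D_n})$ and increments $O(a_n\sqrt{D_n})$. Thus $|f'(\xi_n)|^2$ converges. Its limit is $0$, since $\sum a_n=\infty$ forces $\liminf D_n=0$. Summing both kinds of increments from $n$ to $\infty$ gives
$$
|\hat f-f(\xi_n)|+|f'(\xi_n)|^2=O(u_n).
$$
By \eqref{e:close} and Lemma~\ref{l:noise}, it follows first that $D_n=O(u_n+n^{-2\tau})$, and then that the same bound holds for $|\hat f-f(\theta_n)|$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.2]{han}}]\label{t:conv}
Almost surely, $f(\theta_n)$ converges and $f'(\theta_n)\to0$.
\end{thm}

\begin{proof}
The $u_n$ are the tails of a convergent series, so $\Delta_n\to0$ by \eqref{e:equiv}.
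\end{proof}

\section{An Estimation of $u_n$}\label{s:est}

For $1<\mu\le2$, put
$$
\sigma=\sigma(\mu)=\min\Bigl\{2\tau,\ \frac{\mu(1-a)}{2-\mu}\Bigr\},\qquad\text{with }\sigma(2)=2\tau .
$$

\begin{lem}\label{l:rate}
If $|\hat f-f(\theta_n)|=O(|f'(\theta_n)|^\mu)$, then $u_n+\Delta_n=O(n^{-\sigma})$.
\end{lem}

\begin{proof}
By \eqref{e:equiv}, it suffices to bound $w_n=n^\sigma u_n$. Since $D_n\to0$ and $\mu\le2$, the hypothesis and \eqref{e:equiv} give
$$
u_n\le C\bigl(D_n^{\mu/2}+n^{-\sigma}\bigr).
$$
Let $K\ge2C$ and $c=(2C)^{-2/\mu}$. If $w_n\ge K$, then $D_n\ge c\,u_n^{2/\mu}$, and therefore
$$
u_n-u_{n+1}=a_nD_n\ \ge\ c\,K^{2/\mu-1}\,n^{1-a-\sigma(2/\mu-1)}\cdot\frac{u_n}{n}.
$$
The exponents $2/\mu-1$ and $1-a-\sigma(2/\mu-1)$ are nonnegative and are not both zero. We can therefore fix $K$ so that the coefficient of $u_n/n$ is at least $\sigma$ for all large $n$. Then $w_n\ge K$ implies
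$$
w_{n+1}\le(1+1/n)^\sigma(1-\sigma/n)\,w_n\le w_n .
$$
If $w_n<K$, then $w_{n+1}\le2^\sigma K$, because $u_{n+1}\le u_n$. In both cases $w_{n+1}\le\max(w_n,2^\sigma K)$, so $w_n$ is bounded.
\end{proof}

\section{Rate of Convergence with Concavity}\label{s:concave}

In this section $\Theta$ is convex. The uniform concavity required in \cite[Section 7]{han} is strong concavity, which we write as follows.
\begin{enumerate}
\item[(7.a)] $f$ has a maximizer $\theta^*$ in $\Theta$, and for some $\hat\epsilon>0$ and all $\theta,\vartheta\in\Theta$,
$$
f(\vartheta)\le f(\theta)+f'(\theta)\cdot(\vartheta-\theta)-\hat\epsilon\,|\vartheta-\theta|^2 .
$$
\end{enumerate}

\begin{thm}[{\cite[Theorem 7.2]{han}}]\label{t:concave}
Under \textup{(7.a)}, almost surely,
$$
|\theta_n-\theta^*|=O(n^{-\tau}),\qquad C_F-f(\theta_n)=O(n^{-2\tau}).
$$
\end{thm}

\begin{proof}
By (7.a),
$$
0\le C_F-f(\theta_n)\le|f'(\theta_n)|\,|\theta_n-\theta^*|-\hat\epsilon\,|\theta_n-\theta^*|^2 .
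$$
Hence $|\theta_n-\theta^*|\le|f'(\theta_n)|/\hat\epsilon$ and $C_F-f(\theta_n)\le|f'(\theta_n)|^2/\hat\epsilon$. Theorem~\ref{t:conv} now shows that $\hat f=C_F$. Lemma~\ref{l:rate} with $\mu=2$ gives $|f'(\theta_n)|^2\le\Delta_n=O(n^{-2\tau})$, and both bounds follow.
\end{proof}

\begin{rem}
Section 7 of~\cite{han} also assumes that $\theta_n\to\theta^*$, which we did not need. When $\theta^*$ is an interior point, that assumption can take the place of (5.a). Indeed, Lemma~\ref{l:noise} does not use (5.a), and it shows that the proposed steps
$$
a_ng_{n^b}(\theta_n)=a_nf'(\theta_n)+r_{n+1}-(1-a_n)r_n
$$
tend to $0$. So they are eventually all accepted.
\end{rem}

For convergence to the capacity, ordinary concavity is enough.

\begin{thm}
If $f$ is concave on $\Theta$, then $f(\theta_n)\to C_F$ almost surely.
\end{thm}

\begin{proof}
Since $\sum n^{-a}D_n<\infty$, we have $\liminf n^{1-a}D_n=0$. The same fact, with \eqref{e:step} and the Cauchy--Schwarz inequality, gives $|\theta_n|=O(n^{(1-a)/2})$. For any fixed $\theta\in\Theta$, concavity then yields
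$$
f(\theta)-f(\theta_n)\le|f'(\theta_n)|\,|\theta-\theta_n|=O\bigl((n^{1-a}D_n)^{1/2}\bigr).
$$
Passing to a subsequence, we get $f(\theta)\le\hat f$. Hence $\hat f=C_F$.
\end{proof}

\section{Rate of Convergence without Concavity}\label{s:general}

As in \cite[Section 8]{han}, we now replace concavity by the following assumption.
\begin{enumerate}
\item[(8.a)] Almost surely, all $\theta_n$ lie in a compact set $Q\subset\Theta$.
\end{enumerate}
The rates are expressed through the classical gradient inequality for analytic functions.

\begin{lem}[{\L}ojasiewicz~\cite{loj}]\label{l:loj}
For each $\vartheta\in\Theta$ there are $\mu_\vartheta\in(1,2]$ and $M>0$ such that $|f(\theta)-f(\vartheta)|\le M|f'(\theta)|^{\mu_\vartheta}$ for all $\theta\in\Theta$ near $\vartheta$.
\end{lem}

Given $z\in f(Q)$, cover $Q\cap f^{-1}(z)$ by finitely many such neighborhoods and take the least exponent. This gives $\mu_{Q,z}\in(1,2]$ and $M>0$ such that $|f(\theta)-z|\le M|f'(\theta)|^{\mu_{Q,z}}$ whenever $\theta\in Q$ and $f(\theta)$ is close to $z$. Below, $\mu_\vartheta$ and $\mu_{Q,z}$ may be any exponents with these properties.

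\begin{thm}\label{t:general}
Assume \textup{(8.a)} and let $\sigma=\sigma(\mu_{Q,\hat f})$. The following hold almost surely.
\begin{enumerate}
\item[\textup{(1)}] $|\hat f-f(\theta_n)|+|f'(\theta_n)|^2=O(n^{-\sigma})$.
\item[\textup{(2)}] If $2\tau>1-a$, then $\theta_n$ converges to a critical point $\hat\theta$ of $f$, and
$$
\sup_{k\ge n}|\theta_k-\hat\theta|=O\bigl(n^{-(\sigma-(1-a))/2}\bigr).
$$
\item[\textup{(3)}] Whenever $\theta_n$ converges to a point $\hat\theta$, parts \textup{(1)} and \textup{(2)} also hold with $\sigma=\sigma(\mu_{\hat\theta})$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $f(\theta_n)\to\hat f\in f(Q)$, Lemma~\ref{l:rate} applies with $\mu=\mu_{Q,\hat f}$. It gives (1) and $u_n=O(n^{-\sigma})$.

If $2\tau>1-a$, then $\sigma>1-a$, because $\mu/(2-\mu)>1$. By \eqref{e:step} and the Cauchy--Schwarz inequality,
$$
\sum_{i=n}^{2n-1}|\xi_{i+1}-\xi_i|\le\Bigl(2u_n\sum_{i=n}^{2n-1}a_i\Bigr)^{1/2}=O\bigl(n^{-(\sigma-(1-a))/2}\bigr).
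$$
The bounds for $n,2n,4n,\dots$ form a convergent geometric series, so the same estimate holds for $\sum_{i\ge n}|\xi_{i+1}-\xi_i|$. Thus $\xi_n$ converges at the stated rate. So does $\theta_n=\xi_n+r_n$, since $r_n=O(n^{-\tau})$ and $\tau\ge\sigma/2$. The limit is critical by Theorem~\ref{t:conv}. This proves (2).

If $\theta_n\to\hat\theta$, then Lemma~\ref{l:loj} gives the hypothesis of Lemma~\ref{l:rate} with $\mu=\mu_{\hat\theta}$. Nothing else about $\mu$ was used, so (3) follows.
\end{proof}

Bounding the tail of the dissipated energy and then summing dyadically is a familiar device for deterministic gradient-like flows; see, for example,~\cite{fs,ht}.

\begin{rem}
Theorem~\ref{t:general} contains Theorems 8.5, 8.6, 8.8 and 8.9 of~\cite{han}. Those are stated with
$$
\hat\tau=\min\{\mu\tau,\ \mu(1-a)/(2-\mu)\}\le\sigma
$$
in place of $\sigma$. Their hypothesis for the iterates, $\mu\tau\ge1-a$, implies $2\tau\ge1-a$. As \eqref{e:tau} is strict, we may increase $\tau$ slightly to get $2\tau>1-a$, and this only strengthens the conclusions. For unbiased noise, rates better than those of~\cite{tadic} were already obtained in~\cite{qmm}.

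The exponent for the iterates is printed in~\cite{han} as $\hat\tau-(1-a)/2$, whereas the proof there arrives at $(\hat\tau-(1-a))/2$. The next example shows that the printed form is false, and that the exponent in part (2) is attained.
\end{rem}

\begin{exmp}
Take the noiseless binary channel with the input word $11$ forbidden. Here $W_j(Y)=W_j(X,Y)$, so $g_N=f'$ exactly. As a function of the probability $t$ of the transition $0\to1$, the entropy rate has a nondegenerate maximum at $t^*=(3-\sqrt5)/2$. Use the parameterization $t=t^*+\theta^3$. Near $0$ we have $f'(\theta)=-c\,\theta^5(1+O(\theta^3))$ with $c>0$, so we may take $\mu=6/5$.

For small $\theta_1>0$, the iterates are positive and decreasing, and $\theta_{n+1}^{-4}-\theta_n^{-4}$ lies between two positive multiples of $a_n$. Hence $\theta_n$ has exact order $n^{-(1-a)/4}$. For large $b$ and $\tau$ we have $\sigma=\hat\tau=3(1-a)/2$. Theorem~\ref{t:general} then gives the exponent $(1-a)/4$, while the printed form would give $1-a$.
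\end{exmp}

\appendix
\section{Proof of Proposition~\ref{p:reg}}\label{s:app}

This appendix proves the two properties that~\cite{han} quotes. The method, contraction of the filter for complex parameters, is that of Han and Marcus~\cite{hm}. The use of rectangular supports goes back to Kaijser~\cite{kai}.

Let $T$ be the transition matrix of $(X,S)$ and $\pi$ its stationary row vector. Let $M_z(i,j)$ be the probability that this chain moves from $i$ to $j$ and $Z$ takes the value $z$ there. Then $p(z_1^n)=\pi M_{z_1}\cdots M_{z_n}\mathbf 1$. We use only the following property.
\begin{enumerate}
\item[(A.a)] For some $\ell$, every product of $\ell$ matrices $M_z$ has support of the form $I\times J$, possibly empty.
\end{enumerate}
For $Z=(X,Y)$ this holds with $\ell=2$, since $X$ is observed and $p(s_n|x_n,s_{n-1})>0$. For $Z=Y$, choose $\ell$ with $T^\ell>0$. If all $p(y|x,s)$ are positive, every product is positive. For an erasure channel, a product is a multiple of $T^\ell$ or has rank at most one. So (A.a) holds in both cases.

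Let $\mathcal N$ be the set of complex matrices that vanish on $F$, have row sums $1$, and lie at distance less than $\delta$ from $\Pi_{F,\epsilon/2}$. For small $\delta$, the rational functions $\pi$ and $M_z$ are holomorphic on $\mathcal N$. If $B$ is a product of at most $2\ell$ matrices $M_z$, then $B$ and $\pi B$ keep their supports on $\mathcal N$. By compactness, their nonzero entries have argument $O(\delta)$ and modulus in $[c,1/c]$, with $c\in(0,1)$ independent of $\delta$.

\textbf{Contraction.} For a complex vector $w$, put $\|w\|=\max_{i,k}|w_i-w_k|$. For a small $\eta>0$, call the convex set $\{w:\|\operatorname{Im}w\|\le\eta\}$ the \emph{strip}. Given a product $B$ of $\ell$ matrices, and nonempty sets $I,J$ with $I\times J$ inside its support, define on the strip in $\mathbb C^I$
$$
\Phi(w)_j=\log\sum_{i\in I}e^{w_i}B_{ij}\qquad(j\in J).
$$
The terms of each sum lie in a sector of angle $\eta+O(\delta)$, so the sum is nonzero. We take the continuous branch that is principal for real $w$. The Jacobian of $\Phi$ is
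$$
G_{ij}=\frac{e^{w_i}B_{ij}}{\sum_ke^{w_k}B_{kj}}=\bar G_{ij}\bigl(1+O(\eta+\delta)\bigr),
\quad\text{where}\quad
\bar G_{ij}=\frac{|e^{w_i}B_{ij}|}{\sum_k|e^{w_k}B_{kj}|}\ge c^2\frac{|e^{w_i}|}{\sum_k|e^{w_k}|}.
$$
The columns of $\bar G$ are probability vectors with a common part of mass $c^2$, so $\|v\bar G\|\le(1-c^2)\|v\|$ for every $v$. The columns of $G-\bar G$ sum to zero, so $\|v(G-\bar G)\|=O(\eta+\delta)\|v\|$. For small $\eta$ and $\delta$, integration along segments gives
$$
\|\Phi(w)-\Phi(\tilde w)\|\le\kappa\|w-\tilde w\|,\qquad\kappa=1-c^2/2 .
$$
Taking $\tilde w=\operatorname{Re}w$ yields $\|\operatorname{Im}\Phi(w)\|\le\kappa\eta+O(\delta)$. So $\Phi$ maps the strip into the strip once $\delta$ is small relative to $\eta$.

\textbf{Forgetting.} Fix a word $z_{-m-1}^0$ with $t=\lfloor m/\ell\rfloor\ge1$. The products $\pi M_{z_{-m}}\cdots M_{z_{-1}}$ and $\pi M_{z_{-m-1}}\cdots M_{z_{-1}}$ end with the same $t$ blocks of $\ell$ matrices. After the first of these blocks, the two vectors have the same support by (A.a). On that support their logarithms are bounded and lie in the strip. Each further block discards some coordinates and applies a map $\Phi$. The final logarithms $w,\tilde w$ therefore lie in the strip and satisfy $\|w-\tilde w\|=O(\kappa^t)$.

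Now $h_m=\Psi(w)$ and $h_{m+1}=\Psi(\tilde w)$, where
$$
\Psi(w)=\log\frac{\sum_ie^{w_i}(M_{z_0}\mathbf 1)_i}{\sum_ie^{w_i}} .
$$
On the strip both sums are nonzero and their ratio has small argument. With the principal logarithm, $h_m$ and $h_{m+1}$ are thus holomorphic on $\mathcal N$. The partial derivatives of $\Psi$ are bounded, as for $G$, and they sum to zero. Hence
$$
|h_{m+1}-h_m|=O(\|w-\tilde w\|)=O(\rho^m)\quad\text{on }\mathcal N,\qquad\rho=\kappa^{1/\ell}.
$$
The finitely many $h_m$ with $m\le\ell$ are bounded and holomorphic by the bounds on $\pi B$. This proves (2.d).

\textbf{Analyticity.} On $\mathcal N$, the absolute row sums of $T$ are $1+O(\delta)$. It follows that $\sum|p(z_{-m-1}^0)|\le C(1+O(\delta))^m$, and so
$$
|H_{m+1}-H_m|=\Bigl|\sum p(z_{-m-1}^0)(h_{m+1}-h_m)\Bigr|\le C\bigl(\rho(1+O(\delta))\bigr)^m .
$$
After we shrink $\delta$, the right side is summable. Thus $H(Z)=\lim H_m$ is bounded and holomorphic on $\mathcal N$, as is the explicit function $H(X_2|X_1)$. Cauchy's estimates and the chain rule give (2.e). \qed

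\end{document}
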